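# Quickest Change Detection under Arbitrary Transient Dynamics: A General Formula and the Limit of Detectability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quickest change detection (QCD) is considered for i.i.d. pre-change observations and an arbitrary post-change process, which may be dependent, pass through infinitely many phases, and fade away. The minimax delay at average run length (ARL) $\gamma$ is characterized without regularity conditions. Under both Lorden's and Pollak's criteria, it equals a quantile of the no-change time average of the Shiryaev–Roberts statistic, up to a factor arbitrarily close to one in the delay and a model-free constant factor in $\gamma$. The formula extends to unknown dynamics. The threshold for a delay of $o(\gamma)$ is then shown to be $\log n$ nats of information in $n$ samples, with constant exactly one. For independent observations at this scale, the delay is a power of $\gamma$. Its exponent is determined and is attained by an age-weighted CuSum algorithm. In Gaussian noise, the usual CuSum and Shiryaev–Roberts algorithms are polynomially suboptimal at this scale. Unknown changes with cumulative drift at least $a\sqrt n$ are uniformly detectable for $a>2\sqrt2$, but not for $a<2\sqrt2$.

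## 1 Introduction

A sequential change detector must react quickly to a change while keeping the mean time to a false alarm above a level $\gamma$. In many systems the effect of the change evolves with time. Zou, Fellouris and Veeravalli [1] modeled this by finitely many transient phases of unknown durations, followed by a persistent phase. Their result has the form

$$\text{optimal delay}\sim g^{-1}(\log\gamma),\tag{1}$$

where $g(n)$ is the Kullback–Leibler (KL) information in the first $n$ post-change samples.

A disturbance need not settle in a persistent phase, however, and its log-likelihood ratio need not obey a law of large numbers. This paper addresses two questions. What is the optimal delay for an arbitrary post-change process? How weak can a change be and still be detected?

### 1.1 Related Work

For i.i.d. post-change data, (1) is due to Lorden [2]. Exact results are given by Moustakides [4] for Lorden's criterion, and recently by Tajer [5] for Pollak's criterion [3]. Lai [6] extended (1) to dependent data with linearly growing information; see also [7]. Changes in regression are treated in [8].

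The closest work is that of Liang, Tartakovsky and Veeravalli [9]. They obtain (1) for non-stationary observations under tail conditions and the growth condition $\log g^{-1}(x)=o(x)$. They point out that performance is poor when $g(n)$ is of order $\log n$, and they exclude this case. Ramtin, Nain and Towsley [10] study delays of order $\gamma$ for stationary changes whose size shrinks with $\gamma$. In our asymptotic results the change is fixed. Ramdas [11] characterizes a different notion of detectability, for composite i.i.d. models.

Several of our tools have earlier sources:

- Repeating a one-sided test is Lorden's device [2], and averaging over change-points with survival weights is used in [12].
- Stopping when an accumulated cost reaches a budget is the ski-rental principle; see [13] for a martingale version.
- Exponential tilting goes back to Hoeffding [14], and least favorable non-stationary laws appear in [15].
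- The proof of Theorem 3 resembles the spine method of [16].

A related phase transition for $1/\sqrt n$ perturbations is known for nonsingular Bernoulli shifts [17].

### 1.2 Main Contributions

The first contribution is a general formula for the minimax delay (Theorem 1), in the spirit of the Verdú–Han formula for channel capacity [18]. It is non-asymptotic and holds for every family of post-change laws. In particular, it covers the model of [1] with any finite or infinite number of phases.

The second contribution is the limit of detectability (Theorem 2). A likelihood ratio growing faster than $n$ is always sufficient for a delay of $o(\gamma)$. Growth faster than $n^{1-\delta}$, for every $\delta>0$, is always necessary.

The third contribution is a strengthening of Lai's lower bound (Theorem 3). It yields the exact delay exponent in the logarithmic regime excluded in [9] (Theorem 4). In this regime (1) fails, and the classical algorithms can lose a power of $\gamma$ (Theorem 5). A sharp square-root law for unknown dynamics follows (Theorem 6).

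### 1.3 Paper Organization

Section 2 gives the model and Section 3 the algorithms. Section 4 bounds their ARL. Section 5 states the general formula, Section 6 the asymptotic results, and Section 7 their Gaussian consequences. Section 8 concludes. The longer proofs are in the appendices.

## 2 Problem Model

Under $\mathbb P$, with expectation $\mathbb E$, the observations $X_1,X_2,\ldots$ are i.i.d. with density $f_0$. A *post-change law* is any law $Q$ on sequences whose first $n$ coordinates have a density $\Lambda_n$ with respect to $\mathbb P$, for every $n$. We set $\Lambda_0=1$.

Under $\mathbb P^Q_v$, the samples $X_1,\ldots,X_{v-1}$ are i.i.d. from $f_0$, and $(X_v,X_{v+1},\ldots)$ is independent of them with law $Q$.

A *rule* is a stopping time $\tau\ge1$, which may use an independent random seed. Let $\mathcal F_t$ be generated by the seed and $X_1,\ldots,X_t$. For $\gamma\geq 1$, let $\mathcal C_\gamma=\{\tau:\mathbb E\tau\ge\gamma\}$. The worst-case average detection delays (WADD) of Pollak and Lorden are

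$$J^Q_{\rm P}(\tau)=\sup_{v:\,\mathbb P(\tau\ge v)>0}\mathbb E^Q_v[\tau-v+1\mid\tau\ge v],$$

$$J^Q_{\rm L}(\tau)=\sup_v\operatorname{ess\,sup}\mathbb E^Q_v[(\tau-v+1)^+\mid\mathcal F_{v-1}].$$

Their infima over $\mathcal C_\gamma$ are denoted by $D_{\rm P}(\gamma)\le D_{\rm L}(\gamma)$.

Stopping at time $\lceil\gamma\rceil$ without looking at the data has delay $\lceil\gamma\rceil$. We therefore call $Q$ *detectable* if $D_{\rm L}(\gamma)=o(\gamma)$.

### 2.1 Notation

We omit $Q$ when it is clear. Let $g(n)=\mathbb E_Q\log\Lambda_n$ and $h=\lceil2\gamma\rceil$. For $t\ge k-1$, the likelihood ratio of $\mathbb P_k$ to $\mathbb P$ on $\mathcal F_t$ is

$$\Lambda[k,t]=\Lambda_{t-k+1}(X_k,\ldots,X_t).$$

The Shiryaev–Roberts (SR) statistic and its time average, increased by one, are

$$R_t=\sum_{k=1}^t\Lambda[k,t],\qquad Z_n=1+\frac1n\sum_{t=1}^nR_t .$$

The quantiles of $Z_n$ under no change are $z^Q_n(p)=\inf\{z:\mathbb P(Z_n\le z)\ge p\}$.

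## 3 The Algorithms

### 3.1 Age-Weighted CuSum

Given a nonrandomized stopping time $T$, run a copy of it on $(X_v,X_{v+1},\ldots)$ for every $v$. Let $\tau[T]$ stop when the first copy stops, or at time $h$ if that is earlier. Considering the copy started at the change-point gives, for every $Q$,

$$J_{\rm L}^Q(\tau[T])\le\mathbb E_Q[T\wedge h].\tag{2}$$

The choice $T=\inf\{j:j\Lambda_j>\lambda\}$ defines the *age-weighted CuSum* (AW-CuSum):

$$\widetilde\tau=\inf\Big\{t:\max_{k\le t}\,(t-k+1)\Lambda[k,t]>\lambda\Big\}\wedge h.$$

Its weights favor old candidate change-points, which have already incurred a long delay.

### 3.2 Integrated SR

Fix $\delta\in(0,1/2]$ and an integer $\ell\ge h/\delta$. A *block test* is a sequence $\phi_t=\phi_t(X_1,\ldots,X_t)$ with

$$0=\phi_0\le\phi_1\le\cdots\le\phi_\ell\le1,\qquad\mathbb E\phi_\ell\le\delta/4.$$

The *integrated SR* test is

$$\phi_t=\mathbf 1\Big\{1+\frac1\ell\sum_{j\le t}R_j>z_\ell(1-\delta/4)\Big\}.\tag{3}$$

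To turn a block test into a rule, we average over an artificial past. With $m=\ell-h$ and $0\le j\le h$, set

$$p_j(x_1,\ldots,x_j)=\frac1m\sum_{k=1}^m\mathbb E\,\phi_{k+j-1}(X_1,\ldots,X_{k-1},x_1,\ldots,x_j).\tag{4}$$

The resulting rule is

$$\tau_\phi=\inf\Big\{t:\max_{1\le v\le t}p_{t-v+1}(X_v,\ldots,X_t)\ge\delta\Big\}\wedge h.$$

## 4 Lower Bounds on the ARL

**Proposition 1.** *If $\mathbb P(T\le h)\le1/(2h)$, then $\tau[T]\in\mathcal C_\gamma$. If $Q$ has independent coordinates, then $\widetilde\tau\in\mathcal C_\gamma$ for*

$$\lambda=\inf_{0<s<1}\lambda_s,\qquad\lambda_s=\Big(2h\max_{1\le j\le h}j^s\,\mathbb E\Lambda_j^s\Big)^{1/s}.\tag{5}$$

*Proof.* The union bound gives $\mathbb P(\tau[T]<h)\le1/2$, so the ARL is at least $h/2\ge\gamma$.

Under independence, $\Lambda_j^s/\mathbb E\Lambda_j^s$ is a mean-one $\mathbb P$-martingale. It exceeds $2h$ whenever $j\le h$ and $j\Lambda_j>\lambda_s$. Hence $\mathbb P(\max_{j\le h}j\Lambda_j>\lambda_s)\le1/(2h)$. Let $\lambda_s$ decrease to $\lambda$ along a sequence. ∎

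From now on, $\widetilde\tau$ uses the threshold (5).

**Proposition 2.** *For every block test, $\tau_\phi\in\mathcal C_\gamma$.*

*Proof.* See Appendix A. ∎

## 5 A General Formula for the WADD

All our lower bounds use the following lemma.

**Lemma 1.** *For each $\tau\in\mathcal C_\gamma$ there is a rule $N$ such that, simultaneously for all post-change laws $Q$:*

*(a) $\mathbb P(N\le n)\le n/\gamma$ for all $n$;*

*(b) $\mathbb E^Q_k(N-k+1)^+\le J^Q_{\rm P}(\tau)$ for all $k$;*

*(c) $Q(N<\infty,\ R_N\le x)\le x/\gamma$ for all $x>0$, where $R$ is computed from $Q$.*

*Proof.* See Appendix B. ∎

Let $\mathcal Q$ be any family of post-change laws, and let $d:\mathcal Q\to(0,\infty)$ prescribe a target delay for each member. For a finitely supported distribution $\pi$ on $\mathcal Q$, write $Q_\pi=\sum\pi(Q)Q$ and $d(\pi)=\sum\pi(Q)d(Q)$.

**Theorem 1.** *For each $\epsilon\in(0,1/2)$ there is a constant $C_\epsilon$, depending only on $\epsilon$, with the following properties.*

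*(i) If some $\tau\in\mathcal C_\gamma$ has $J^Q_{\rm P}(\tau)\le d(Q)$ for all $Q\in\mathcal Q$, then*

$$(1-2\epsilon)\,z_n^{Q_\pi}(\epsilon)\le d(\pi)\quad\text{for all }\pi\text{ and all }1\le n\le\epsilon\gamma.$$

*(ii) If some $n\ge C_\epsilon\gamma$ satisfies $z_n^{Q_\pi}(\epsilon)\le d(\pi)$ for all $\pi$, then some $\tau_\phi\in\mathcal C_\gamma$ has*

$$J^Q_{\rm L}(\tau_\phi)\le(1+\epsilon)\,d(Q)\quad\text{for all }Q\in\mathcal Q.$$

*When $\mathcal Q$ has one member, $\phi$ can be taken to be the integrated SR test.*

**Corollary 1.** *For every post-change law and every $\gamma\ge1/\epsilon$,*

$$(1-2\epsilon)\,z_{\lfloor\epsilon\gamma\rfloor}(\epsilon)\le D_{\rm P}(\gamma)\le D_{\rm L}(\gamma)\le(1+\epsilon)\,z_{\lceil C_\epsilon\gamma\rceil}(\epsilon).\tag{6}$$

*Moreover:*

*(a) For a slowly varying $\psi$, we have $D_{\rm L}\sim\psi$ if and only if $Z_n/\psi(n)\to1$ in $\mathbb P$-probability. In that case $D_{\rm P}\sim\psi$ as well.*

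*(b) Detectability is equivalent to $D_{\rm P}(\gamma)=o(\gamma)$, and also to $Z_n/n\to0$ in $\mathbb P$-probability.*

*Proof.* See Appendix C for both statements. ∎

The classical case can be understood heuristically as follows. For i.i.d. post-change data with KL number $I$, the stationary SR statistic has tail approximately $1/(Ix)$. Values much larger than $\gamma$ are not seen in $\gamma$ steps. The typical average is therefore about $\int_1^\gamma dx/(Ix)=(\log\gamma)/I$.

## 6 Asymptotic Analysis

### 6.1 The Limit of Detectability

**Theorem 2.** *Let $Q$ be any post-change law.*

*(i) If $\Lambda_n/n\to\infty$ in $Q$-probability, then $Q$ is detectable.*

*(ii) If $Q$ is detectable, then $Q(\Lambda_n\le n^{1-\delta})\to0$ for every $\delta>0$. In particular, $\liminf_n g(n)/\log n\ge1$.*

*Proof.* See Appendix D. ∎

Thus infinite total information does not imply detectability. The reason is that detectors which work at every scale reveal almost all binary digits of the change-point. Among $n$ positions, these digits carry $\log n$ nats.

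### 6.2 Universal Lower Bound on the WADD

**Theorem 3.** *Let $Q$ be any post-change law, let $\tau\in\mathcal C_\gamma$, and let $N$ be as in Lemma 1. For $a_1,\ldots,a_n>0$, put $A=\sum_ka_k$ and*

$$\mathcal B=\{\Lambda_t>a_k\Lambda_{k-1}\text{ for some }1\le k\le t\le n\}.$$

*Then*

$$Q(N\le n)\le Q(\mathcal B)+2\sqrt{A/\gamma}.$$

*Consequently, $D_{\rm P}(\gamma)\ge n\big(1-Q(\mathcal B)-2\sqrt{A/\gamma}\big)$.*

**Corollary 2.** *Suppose that $\log\Lambda_n/\log n\to\kappa\in[0,\infty)$ in $Q$-probability, and let $\bar\kappa=\max\{1,\kappa\}$.*

*(a) For every $\delta>0$, $Q(\max_{t\le n}R_t>n^{\bar\kappa+\delta})\to0$.*

*(b) For $0<u<1/\bar\kappa$, $Q(N\le\gamma^u)\to0$ as $\gamma\to\infty$, uniformly over $\tau\in\mathcal C_\gamma$.*

*Proof.* See Appendix E for both statements. ∎

The argument of [6], also used in [1] and [9], pays a factor $n$ for false alarms in a window of length $n$. It gives (b) only for $u<1/(1+\kappa)$. Our range is sharp: CuSum stops within $\gamma^{1/\kappa+o(1)}$ samples with high probability when $\kappa>1$, and the blind rule stops within $\lceil\gamma\rceil$.

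### 6.3 Upper Bound on the WADD

**Proposition 3.** *If $Q$ has independent coordinates and $T=\inf\{j:j\Lambda_j>\lambda\}$, then*

$$J_{\rm L}(\widetilde\tau)\le\mathbb E_Q[T\wedge h]\le1+\frac{\lambda}{2h}(1+\log h).$$

*Proof.* For $1\le j\le h$ and $0<s<1$,

$$Q(T>j)\le\mathbb E[\Lambda_j;\,j\Lambda_j\le\lambda_s]\le(\lambda_s/j)^{1-s}\,\mathbb E\Lambda_j^s\le\frac{\lambda_s}{2hj}.$$

Sum over $j$, take the infimum over $s$, and use (2). ∎

### 6.4 Asymptotic Optimality

**Theorem 4.** *Let $Q$ have independent coordinates. Suppose that*

$$\rho(s)=-\lim_{n\to\infty}\frac{\log\mathbb E\Lambda_n^s}{\log n}$$

*exists, is finite, and is differentiable on $(0,1)$. Then $D_{\rm P}(\gamma)$, $D_{\rm L}(\gamma)$ and $J_{\rm L}(\widetilde\tau)$ are all of the form $\gamma^{\zeta+o(1)}$, where*

$$\zeta=\inf_{0<s<1}\frac{1-\min\{s,\rho(s)\}}{s}.\tag{7}$$

*Proof.* See Appendix F. ∎

The mean delay is governed by rare paths on which the change looks unusually weak. The lower bound applies Theorem 3 to a tilted law under which these paths are typical.

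## 7 Fading Changes in Gaussian Noise

Let $f_0=\mathcal N(0,1)$ and $Q^\mu=\bigotimes_j\mathcal N(\mu_j,1)$. Then

$$g(n)=\tfrac12\sum_{j\le n}\mu_j^2,\qquad \mathbb E\Lambda_n^s=e^{-s(1-s)g(n)}.$$

**Theorem 5.** *Suppose that $g(n)=\kappa\log n+O(1)$ with $\kappa>0$, as for $\mu_j=\sqrt{2\kappa/j}$.*

*(i) If $\kappa<1$, then $D_{\rm P}(\gamma)\ge c\gamma$ for some $c>0$.*

*(ii) If $\kappa=1$ and $\mu$ is nonnegative and nonincreasing, then the change is detectable, although $D_{\rm P}(\gamma)=\gamma^{1-o(1)}$.*

*(iii) If $\kappa>1$, then both minimax delays are $\gamma^{\zeta(\kappa)+o(1)}$, where*

$$\zeta(\kappa)=\begin{cases}2\sqrt\kappa-\kappa,&1<\kappa\le(3+\sqrt5)/2,\\[2pt] 1/(\kappa-1),&\kappa\ge(3+\sqrt5)/2.\end{cases}$$

*(iv) Let $\kappa>1$. Let $\tau\in\mathcal C_\gamma$ stop when the CuSum statistic $\max_k\Lambda[k,t]$, or the SR statistic, reaches a constant threshold, possibly with truncation at a deterministic time. Then $J_{\rm P}(\tau)\ge\gamma^{\zeta_0(\kappa)-o(1)}$, where*

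$$\zeta_0(\kappa)=\begin{cases}1-\dfrac{(\kappa-1)^2}{4\kappa},&\kappa\le3,\\[8pt] \dfrac{\kappa-1}{\kappa(\kappa-2)},&\kappa\ge3,\end{cases}$$

*and $\zeta_0(\kappa)>\zeta(\kappa)$.*

*Proof.* See Appendix G. ∎

For example, at $\kappa=3$ formula (1) predicts the exponent $1/3$. The true exponent is $1/2$, and those of CuSum and SR are at least $2/3$.

The profile $1/\sqrt j$ also governs changes whose phases, levels and durations are all unknown. For $a>0$, let

$$\mathcal M_a=\Big\{\mu\in\mathbb R^{\mathbb N}:\sum_{j\le n}\mu_j\ge a\sqrt n\ \text{ for all }n\Big\}.$$

**Theorem 6.** *Under either criterion,*

$$\inf_{\tau\in\mathcal C_\gamma}\ \sup_{\mu\in\mathcal M_a}J^{Q^\mu}(\tau)=\begin{cases}\Theta(\gamma),&a<2\sqrt2,\\ \gamma^{\zeta(a^2/8)+o(1)},&a>2\sqrt2.\end{cases}$$

*Both rates are attained by the AW-CuSum designed for $\mu^*_j=a(\sqrt j-\sqrt{j-1})$.*

*Proof.* The profile $\mu^*$ lies in $\mathcal M_a$ and has $g(n)=(a^2/8)\log n+O(1)$. Theorem 5 gives the lower bounds.

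For $\mu\in\mathcal M_a$, let $\Delta_n=\sum_{j\le n}(\mu_j-\mu^*_j)\ge0$. Since $\mu^*$ is positive and decreasing,

$$\sum_{j\le n}\mu_j^*(\mu_j-\mu_j^*)=\mu^*_n\Delta_n+\sum_{j<n}(\mu^*_j-\mu^*_{j+1})\Delta_j\ge0.$$

With the same noise, the likelihood ratio designed for $\mu^*$ is therefore at least as large under $\mu$ as under $\mu^*$, at every time. Hence $\mathbb E_{Q^\mu}[T\wedge h]$ is largest at $\mu^*$. The upper bounds follow from (2), Proposition 3 and the estimate of $\lambda$ in Appendix F, together with $\widetilde\tau\le h$. ∎

Finally, the growth condition $\log g^{-1}(x)=o(x)$ does not by itself imply (1).

**Proposition 4.** *Let $g(n)=(\log(n+1))^\alpha$ with $1<\alpha<2$, and put $b=\log\gamma$. For $D=D_{\rm P}$ or $D_{\rm L}$,*

$$\log D(\gamma)=b^{1/\alpha}+(1+o(1))\,\alpha^{-2}\,b^{2/\alpha-1}.$$

*In particular, $D(\gamma)/g^{-1}(\log\gamma)\to\infty$.*

*Proof.* See Appendix H. ∎

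## 8 Conclusions

The minimax delay for an arbitrary post-change process is determined, in the sense of (6), by the typical time average of the SR statistic under no change. Detection becomes possible at $\log n$ nats of information. Near this limit, the classical formula fails and weighting candidate change-points by their age can gain a power of $\gamma$.

Formula (6) allows a constant factor in $\gamma$, so it fixes the leading constant only for slowly varying delays. Theorem 4 leaves subpolynomial factors undetermined. The algorithms are not recursive, and for a general family $\mathcal Q$ the block test is obtained nonconstructively. Efficient implementations and dependent pre-change observations remain to be studied.

## Appendix

### A. Proof of Proposition 2

Extend the observations to a two-sided i.i.d. sequence, and let

$$Y=\frac1m\sum_{i=1-h}^{m-1}\phi_\ell(X_{1-i},\ldots,X_{\ell-i}).$$

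There are fewer than $\ell\le2m$ terms, so $\mathbb EY\le\delta/2$.

Let $\mathcal G_v=\sigma(X_v,X_{v+1},\ldots)$. Fix $1\le v\le t\le h$ and $1\le k\le m$, and put $i=k-v\in[1-h,m-1]$. By independence, the $k$-th summand in (4) for $p_{t-v+1}(X_v,\ldots,X_t)$ equals

$$\mathbb E[\phi_{t+i}(X_{1-i},\ldots,X_t)\mid\mathcal G_v].$$

Since $\phi_{t+i}\le\phi_\ell$, we obtain $p_{t-v+1}(X_v,\ldots,X_t)\le\mathbb E[Y\mid\mathcal G_v]$.

The right side is a martingale as $v$ decreases from $h$ to $1$. Doob's inequality gives $\mathbb P(\tau_\phi<h)\le\mathbb EY/\delta\le1/2$. Hence $\mathbb E\tau_\phi\ge h/2\ge\gamma$. ∎

### B. Proof of Lemma 1

If $\mathbb E\tau=\infty$, truncate $\tau$ at a time large enough to keep its ARL above $\gamma$. This increases no $J_{\rm P}^Q$. We may thus assume $\mathbb E\tau<\infty$.

Draw $V$, equal to $v$ with probability $\mathbb P(\tau\ge v)/\mathbb E\tau$. Given $V=v$, draw a seed and a past $Y_1,\ldots,Y_{v-1}$ from $\mathbb P(\cdot\mid\tau\ge v)$. Run $\tau$ on $(Y_1,\ldots,Y_{V-1},X_1,X_2,\ldots)$, and set $N=\tau-V+1$. For nonnegative functions $F_j$, the construction gives

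$$\mathbb EF_N(X_1,\ldots,X_N)=\frac1{\mathbb E\tau}\,\mathbb E\sum_{v=1}^\tau F_{\tau-v+1}(X_v,\ldots,X_\tau).$$

Taking $F_j=\mathbf 1\{j\le n\}$ proves (a). Taking $F_j=\Lambda_j\mathbf 1\{R_j\le x\}$ proves (c), because pathwise

$$\sum_{v=1}^\tau\Lambda[v,\tau]\,\mathbf 1\Big\{\sum_{k=v}^\tau\Lambda[k,\tau]\le x\Big\}\le x.$$

For (b), condition on $V=v$ and put $w=v+k-1$. The conditional expectation is

$$\frac{\mathbb E_w(\tau-w+1)^+}{\mathbb P(\tau\ge v)}\le J_{\rm P}(\tau)\,\frac{\mathbb P(\tau\ge w)}{\mathbb P(\tau\ge v)}\le J_{\rm P}(\tau).\qquad∎$$

### C. Proofs of Theorem 1 and Corollary 1

**Part (i).** For any post-change law, Lemma 1(b) gives

$$J_{\rm P}(\tau)\ge\frac1n\sum_{k=1}^n\sum_{t=k-1}^n\mathbb E\big[\Lambda[k,t];\,N>t\big]\ge\mathbb E[Z_n;\,N>n].\tag{8}$$

Apply this to $Q_\pi$, for which $J_{\rm P}^{Q_\pi}(\tau)\le d(\pi)$. By Lemma 1(a), the event $\{Z_n\ge z_n(\epsilon),\ N>n\}$ has probability at least $1-2\epsilon$. This proves (i).

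**Part (ii).** Set

$$\delta=\frac\epsilon8,\qquad\eta=\frac\delta4,\qquad K=\Big\lfloor\frac1{\epsilon\eta\delta^2}\Big\rfloor+1,\qquad C_\epsilon=\frac{4K}\delta,\qquad\ell=\Big\lfloor \frac nK\Big\rfloor.$$

Then $\ell\ge3\gamma/\delta\ge h/\delta$ and $K\ell/n\ge\ell/(\ell+1)\ge1-\delta$.

*Step 1: from a quantile to a truncated mean.* Fix $\pi$ and compute all statistics from $Q_\pi$. Let $q=z_\ell(1-\eta)$, $W=Z_\ell\wedge q$ and $w=\mathbb EW$. Since $\mathbb P(Z_\ell\ge q)\ge\eta$, we have $w\ge\eta q$. Therefore $\operatorname{Var}W\le qw\le w^2/\eta$.

Take $K$ disjoint blocks of length $\ell$ in $\{1,\ldots,n\}$. Retain in $Z_n$ only the terms $\Lambda[k,t]$ with $k,t$ in a common block. This shows that $nZ_n\ge\ell\sum_{i=1}^KW_i$, where the $W_i$ are independent copies of $W$. By Chebyshev's inequality,

$$\mathbb P\big(Z_n<(1-\delta)^2w\big)\le\frac1{K\eta\delta^2}<\epsilon.$$

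Hence $w\le(1-\delta)^{-2}z_n(\epsilon)\le(1-\delta)^{-2}d(\pi)$.

*Step 2: one block test for the whole family.* Define

$$c(\phi,Q)=\frac1\ell\sum_{k=1}^\ell\sum_{t=k-1}^\ell\mathbb E^Q_k[1-\phi_t].$$

The test (3) built from $Q_\pi$ satisfies

$$c(\phi,Q_\pi)\le\mathbb E\Big[1+\frac1\ell\sum_{t=1}^\ell R_t(1-\phi_t)\Big]\le w.$$

Block tests form a convex, weak-* compact subset of $(L^\infty(\mathbb P))^{\ell}$. The function $c(\phi,Q_\pi)-(1-\delta)^{-2}d(\pi)$ is affine in each of $\phi$ and $\pi$, and is weak-* continuous in $\phi$. For such a function, Fan's minimax theorem [19] gives $\min_\phi\sup_\pi=\sup_\pi\min_\phi$. The right side is nonpositive by Step 1. Thus a single block test satisfies

$$c(\phi,Q)\le(1-\delta)^{-2}d(Q)\quad\text{for all }Q\in\mathcal Q.$$

For a single law, (3) already has this property.

*Step 3: the delay.* We have $p_0\le\eta<\delta$. For a change at $v$, whatever the past,

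$$(\tau_\phi-v+1)^+\le\sum_{j=0}^{h-1}\mathbf 1\{p_j<\delta\}\le\frac1{1-\delta}\sum_{j=0}^{h-1}(1-p_j),$$

where $p_j$ is evaluated at $X_v,\ldots,X_{v+j-1}$. By (4) and $m\ge(1-\delta)\ell$,

$$J^Q_{\rm L}(\tau_\phi)\le\frac{\ell\,c(\phi,Q)}{(1-\delta)m}\le(1-\delta)^{-4}d(Q)\le(1+\epsilon)d(Q).$$

Proposition 2 completes the proof of the theorem.

**The corollary.** Inequality (6) is the case of a single law. It gives the "if" direction of (a) for both criteria.

Conversely, let $D_{\rm L}\sim\psi$ and $Y_n=Z_n/\psi(n)$. Part (ii) with $\gamma=n/C_\epsilon$ gives $\mathbb P(Y_n\ge1-2\epsilon)\ge1-\epsilon$ for large $n$. Now apply (8) to nearly optimal rules at $\gamma=n/\epsilon$. This gives $\mathbb E[Y_n;N>n]\le1+o(1)$, with $\mathbb P(N>n)\ge1-\epsilon$. Hence

$$\limsup_n\mathbb E[(Y_n-1)^+;\,N>n]\le1-(1-2\epsilon)^2\le4\epsilon.$$

Since $\epsilon$ is arbitrary, $Y_n\to1$ in probability.

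For (b), if $D_{\rm P}=o(\gamma)$, the same use of (8) gives $Z_n/n\to0$ in probability. By (6), this implies $D_{\rm L}=o(\gamma)$, which in turn implies $D_{\rm P}=o(\gamma)$. ∎

### D. Proof of Theorem 2

**Part (i).** Take $T=\inf\{j:\Lambda_j\ge2h\}$. The maximal inequality and Proposition 1 give $\tau[T]\in\mathcal C_\gamma$. With $n=\lceil\epsilon\gamma\rceil$, (2) bounds its delay by

$$n+hQ(\Lambda_n<2h)=\epsilon\gamma+o(\gamma).$$

Let $\epsilon\to0$.

**Part (ii).** Choose $\gamma_m$ so that $\gamma_m/m\to\infty$ and $D_{\rm P}(\gamma_m)=o(m)$. Apply Lemma 1 to rules in $\mathcal C_{\gamma_m}$ with delays $d_m=o(m)$. By Markov's inequality, the test that alarms on $\{N\le m\}$ has total error

$$e_m:=\mathbb P(N\le m)+\frac1m\sum_{k=1}^m\mathbb P_k(N>m)\le\frac m{\gamma_m}+\frac1m\sum_{k=1}^m\min\Big\{1,\frac{d_m}{m-k+2}\Big\}\to0.$$

Let $J=\lfloor\log_2n\rfloor$, and let the change-point $V$ be uniform on $\{1,\ldots,2^J\}$. For every dyadic subinterval of length $2m\ge2$, apply the test to the observations in its left half, using a fresh seed. The interval votes for its left half if the test alarms, and for its right half otherwise. Given that $V$ lies in the interval, the vote is wrong with probability at most $e_m$.

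Each position $v$ lies in $J$ of these intervals. Let $r(v)$ count those that vote for the half not containing $v$. The mean of $r(V)$ is at most $\sum_{j<J}e_{2^j}=o(J)$. So for fixed $\theta>0$, the list

$$\mathcal L=\{v:r(v)\le\theta J\}$$

contains $V$ with probability tending to one.

Given the votes, a position is determined by the levels at which it disagrees with them. For $\theta$ small enough, therefore,

$$|\mathcal L|\le\sum_{i\le\theta J}\binom Ji\le2^{\delta J/2}.$$

The list depends only on the seeds and $X_1,\ldots,X_n$. Changing measure at time $v+n-1$ gives, for every $v$,

$$Q(\Lambda_n\le x)=\mathbb P_v(\Lambda[v,v+n-1]\le x)\le x\,\mathbb P(v\in\mathcal L)+\mathbb P_v(v\notin\mathcal L).$$

Averaging over $v$ yields $Q(\Lambda_n\le x)\le x\,2^{-(1-\delta/2)J}+o(1)$. Take $x=n^{1-\delta}$.

The claim about $g$ follows because $\mathbb E_Q(\log\Lambda_n)^-\le\mathbb E_Q[1/\Lambda_n]\le1$. ∎

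### E. Proofs of Theorem 3 and Corollary 2

If $G_t$ is a nonnegative $\mathbb P$-martingale, then $G_t/\Lambda_t$ is a $Q$-supermartingale. Indeed, for $F\in\mathcal F_{t-1}$,

$$\mathbb E_Q[G_t/\Lambda_t;F]=\mathbb E[G_t;F,\Lambda_t>0]\le\mathbb E[G_{t-1};F,\Lambda_{t-1}>0]=\mathbb E_Q[G_{t-1}/\Lambda_{t-1};F].$$

Apply this to the martingale equal to $\Lambda_t$ for $t<k$, and to $\Lambda_{k-1}\Lambda[k,t]$ for $t\ge k$. It is the density of a change that starts afresh at time $k$. Call the resulting supermartingale $W_{k,t}$.

Then $M_t=\sum_{k\le n}a_kW_{k,t}$ is a nonnegative $Q$-supermartingale with $M_0=A$. Outside $\mathcal B$, for $t\le n$,

$$R_t=\sum_{k\le t}\frac{\Lambda_t}{\Lambda_{k-1}}W_{k,t}\le M_t.$$

The maximal inequality gives

$$Q\Big(\max_{t\le n}R_t>x\Big)\le Q(\mathcal B)+A/x.\tag{9}$$

By Lemma 1(c), $Q(N\le n)\le Q(\mathcal B)+A/x+x/\gamma$. Taking $x=\sqrt{A\gamma}$ proves the first claim of the theorem. Lemma 1(b) with $k=1$ gives the second.

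For the corollary, fix $\theta\in(0,1)$. Since $1/\Lambda_t$ is a $Q$-supermartingale, the probability that $\Lambda$ ever falls by a factor $n^\theta$ after a given stopping time is at most $n^{-\theta}$. We use this twice.

First, apply it at the first passage above $n^{\kappa+2\theta}$. Since $Q(\Lambda_n>n^{\kappa+\theta})\to0$, we get $\max_{t\le n}\Lambda_t\le n^{\kappa+2\theta}$ with probability tending to one.

Second, apply it at the times $\lceil n^{i\theta}\rceil-1$, for integers $0\le i\le1/\theta$. With probability tending to one, $\Lambda_{k-1}\ge n^{i\theta\kappa-2\theta}$ for all such $i$ and all $k\ge n^{i\theta}$. On this event, $\Lambda_{k-1}\ge k^\kappa n^{-(\kappa+2)\theta}$ for all $k\le n$.

Hence $Q(\mathcal B)\to0$ for $a_k=(n/k)^\kappa n^{(\kappa+4)\theta}$. For this choice,

$$A\le n^{\bar\kappa+(\kappa+4)\theta}(1+\log n).$$

With $\theta$ small, (9) gives (a), and the theorem with $n=\lfloor\gamma^u\rfloor$ gives (b). ∎

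### F. Proof of Theorem 4

Let $U(s)$ be the ratio in (7).

**Upper bound.** For fixed $s$, we have $\max_{j\le h}j^s\mathbb E\Lambda_j^s=\gamma^{(s-\rho(s))^++o(1)}$. Hence $\lambda_s/(2h)=\gamma^{U(s)+o(1)}$, and so $\lambda/(2h)\le\gamma^{\zeta+o(1)}$. Apply Propositions 1 and 3.

**Lower bound.** By the inequalities of Jensen and Hölder, $\rho$ is nonnegative and concave. Therefore

$$\kappa_s=\rho(s)-s\rho'(s)$$

is nonnegative and nondecreasing in $s$.

By independence, $\Lambda_n^{(s)}=\Lambda_n^s/\mathbb E\Lambda_n^s$ are the densities of a post-change law $Q_s$. For small $\theta$ of either sign,

$$\mathbb E_{Q_s}\Lambda_n^\theta=n^{\rho(s)-\rho(s+\theta)+o(1)}.$$

Markov's inequality and differentiability give $\log\Lambda_n/\log n\to-\rho'(s)$ in $Q_s$-probability. Consequently, in $Q_s$-probability,

$$\frac{\log\Lambda_n^{(s)}}{\log n}\to\kappa_s,\qquad\frac1{\log n}\log\frac{dQ}{dQ_s}\bigg|_{\mathcal F_n}\to-\rho(s)-(1-s)\rho'(s).\tag{10}$$

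Let $n=\lfloor\gamma^u\rfloor$ with $0<u<1/\max\{1,\kappa_s\}$. The rule $N$ does not depend on the post-change law, so Corollary 2 applies to $Q_s$. It gives $Q_s(N>n)\to1$, uniformly over $\tau\in\mathcal C_\gamma$. By (10),

$$J_{\rm P}^Q(\tau)\ge nQ(N>n)\ge n^{1-\rho(s)-(1-s)\rho'(s)-o(1)}.$$

Letting $u$ increase to its upper limit, we obtain

$$\liminf_{\gamma\to\infty}\frac{\log D_{\rm P}(\gamma)}{\log\gamma}\ge L(s):=\frac{s-\rho(s)+(1-s)\kappa_s}{s\max\{1,\kappa_s\}}.$$

**Matching the bounds.** We may assume $\zeta>0$, since $D_{\rm P}\ge1$. The function $U$ is the maximum of $(1-s)/s$ and $(1-\rho(s))/s$. The first is strictly decreasing, and the second has derivative $(\kappa_s-1)/s^2$.

Suppose that $U$ has a minimizer $s\in(0,1)$. Then either $\rho(s)<s$ and $\kappa_s=1$, or $\rho(s)=s$ and $\kappa_s\ge1$. In both cases $L(s)=U(s)=\zeta$.

Otherwise, since $U(0+)=\infty$, we have $\zeta=U(1-)=1-\rho(1-)$. Near $1$, then, $U(s)=(1-\rho(s))/s$. Also $\kappa_s<1$ there, since otherwise $U$ would be nondecreasing near $1$ and would attain its infimum. Hence $L(s)\to1-\rho(1-)=\zeta$ as $s\to1$. ∎

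### G. Proof of Theorem 5

Here $\rho(s)=\kappa s(1-s)$ and $Q_s=Q^{s\mu}$. Thus $U(s)=(1-s)/s$ for $s\le1-1/\kappa$, and $U(s)=1/s-\kappa(1-s)$ otherwise. For $\kappa\le1$ the infimum is $1$. For $\kappa>1$ it is attained at $s=\max\{1-1/\kappa,\kappa^{-1/2}\}$. Theorem 4 now gives (iii) and the exponent in (ii).

**Part (i).** Put $u_j=g(n)-g(j)$. Under $Q$ we can write $\log(\Lambda_n/\Lambda_j)=u_j+B(2u_j)$, jointly for $0\le j\le n$, where $B$ is a standard Brownian motion.

Choose $\theta\in(0,1)$ with $(1+\theta)\kappa<1$. Choose $C$ so that, with probability at least $3/4$, $|B(2u)|\le\theta u+C$ for all $u\ge0$. On this event, for $k\le t\le n$,

$$\Lambda_t/\Lambda_{k-1}\le e^{(1+\theta)u_{k-1}+2C}\le C'(n/k)^{(1+\theta)\kappa}=:a_k.$$

Then $A\le C''n$. Theorem 3 with $n=\lfloor\gamma/(64C'')\rfloor$ gives $D_{\rm P}(\gamma)\ge n/2$.

**Part (ii).** We use two classical results.

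- *Kahane's inequality* [20]. If centered Gaussian vectors satisfy $\mathbb EG_i'G_j'\le\mathbb EG_iG_j$ for all $i,j$, then
$$\mathbb E\Big(\sum_ie^{G_i-\mathbb EG_i^2/2}\Big)^{1/2}\le\mathbb E\Big(\sum_ie^{G'_i-\mathbb E(G'_i)^2/2}\Big)^{1/2}.$$
- *The Kahane–Peyrière theorem* [21]. Place i.i.d. nonnegative mean-one weights $w$ on the edges of a binary tree. Let $W_p$ be the average, over the $2^p$ paths of length $p$ from the root, of the product of their weights. If $\mathbb E[w\log w]\ge\log2$, then $W_p\to0$ almost surely.

Fix $\theta\in(0,1)$, and choose $m=2^p\in(\theta n/2,\theta n]$. The terms $\Lambda[k,t]$ with $t\le n$ and $t-k+1<m$ have total $\mathbb P$-mean at most $\theta n^2$. Let $S$ be the sum of the remaining terms with $t\le n$.

These terms are the normalized exponentials of $G_{k,t}=\sum_{i=k}^t\mu_{i-k+1}X_i$. All their covariances are nonnegative. If $|k-k'|=d<m$, monotonicity of $\mu$ gives

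$$\mathbb EG_{k,t}G_{k',t'}\ge\sum_{j=d+1}^m\mu_j^2\ge2\log\frac m{d+1}-C,$$

for a constant $C\geq 0$.

Attach independent $\mathcal N(0,2\log2)$ variables to the dyadic intervals of lengths $1,2,\ldots,m/2$. Let $G'_{k,t}$ be the sum of those attached to intervals containing $k$. An interval containing both $k$ and $k'$ has length at least $d+1$, so

$$\mathbb EG'_{k,t}G'_{k',t'}\le2\log^+\frac m{d+1}.$$

Add one independent $\mathcal N(0,C)$ variable to all the $G_{k,t}$, and apply Kahane's inequality. Each $k$ occurs with at most $n$ values of $t$, and the values of $k$ lie in $\lceil n/m\rceil$ blocks of length $m$. Subadditivity of the square root gives

$$\mathbb E\sqrt S\le e^{C/8}\lceil n/m\rceil\sqrt{nm}\;\mathbb E\sqrt{W_p}.$$

Here the weights are lognormal with $\mathbb E[w\log w]=\log2$. Thus $W_p\to0$, and $\mathbb E\sqrt{W_p}\to0$ because $\mathbb EW_p=1$. It follows that $S/n^2\to0$ in probability. As $\theta$ is arbitrary, $Z_n/n\to0$ in probability, and Corollary 1(b) applies.

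**Part (iv).** Let $H$ be the threshold. By its construction, $N$ stops no later than the first $j$ with $\Lambda_j\ge H$. If $H\le\gamma^{1-\delta}$ along a sequence, with $\delta\in(0,1)$, then $Q(N\le\gamma^u)\to1$ for $(1-\delta)/\kappa<u<1/\kappa$. This contradicts Corollary 2(b). Hence $H\ge\gamma^{1-o(1)}$. Any truncation time is at least $\gamma$.

Fix $s\in(1/2,1)$ with $\kappa s^2\ge1$, and let $r=\max\{1,\kappa(2s-1)\}$. We claim that, for every $\delta>0$,

$$Q_s\Big(\max_{t\le n}R_t>n^{r+\delta}\Big)\to0.\tag{11}$$

Let $R^{(s)}$ be the SR statistic of $Q_s$, and fix a small $\theta>0$. Apply Corollary 2(a) at the times $\lceil n^{i\theta}\rceil$, for $1\le i\le\lceil1/\theta\rceil$. With $Q_s$-probability tending to one, $R_t^{(s)}\le t^{\kappa s^2}n^{(\kappa+1)\theta}$ for all $t\le n$. On this event,

$$\Big(\sum_{k\le t/2}\Lambda[k,t]\Big)^s\le\sum_{k\le t/2}\Lambda[k,t]^s\le Ct^{-\kappa s(1-s)}R_t^{(s)}\le Cn^{s\kappa(2s-1)+(\kappa+1)\theta}.$$

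For the terms with $k>t/2$, write $X_i=s\mu_i+\xi_i$, where the $\xi_i$ are i.i.d. standard normal. Replacing $\xi$ by $X$ changes $\log\Lambda[k,t]$ by

$$s\sum_{i=k}^t\mu_{i-k+1}\mu_i\le2\sqrt{g(n)\,\big(g(t)-g(k-1)\big)}=O(\sqrt{\log n}).$$

These terms therefore sum to at most $n^{o(1)}R_t(\xi)$. Since $R_t(\xi)$ is a submartingale with mean $t$, its maximum over $t\le n$ exceeds $n^{1+\theta}$ with probability at most $n^{-\theta}$. This proves (11).

For $n=\lfloor\gamma^u\rfloor$ with $0<u<1/r$, (11) gives $Q_s(\tau>n)\to1$. By (10),

$$J_{\rm P}(\tau)\ge nQ(\tau>n)\ge n^{1-\kappa(1-s)^2-o(1)}.$$

For $\kappa\le3$, take $s=(1+1/\kappa)/2$, so that $r=1$. For $\kappa\ge3$, take $s=1-1/\kappa$, so that $r=\kappa-2$. Both choices satisfy $\kappa s^2\ge1$. Letting $u\uparrow1/r$ gives $\zeta_0$.

It remains to check that $\zeta_0>\zeta$.

- For $\kappa\le(3+\sqrt5)/2$, this follows from $(\kappa-1)/(2\sqrt\kappa)<\sqrt\kappa-1$.
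- For $(3+\sqrt5)/2\le\kappa\le3$, we have $\zeta_0\ge2/3>\zeta$.
- For $\kappa\ge3$, it follows from $(\kappa-1)^2>\kappa(\kappa-2)$. ∎

### H. Proof of Proposition 4

Put $\sigma=b^{1/\alpha}$, $\beta=\sigma/(\alpha b)$ and $s=1-\beta$. Then $\beta\to0$, while $\beta^2b=\alpha^{-2}b^{2/\alpha-1}$ grows as a positive power of $b$.

For the upper bound, note that $\max_{x\ge0}(x-\beta x^\alpha)=\sigma-\beta b$. Hence

$$\log\frac{\lambda_s}{2h}\le\frac\beta s\log(2h)+\sigma-\beta b=\sigma+(1+o(1))\beta^2b.$$

Apply Propositions 1 and 3.

For the lower bound, let $n$ be the largest integer with $s^2g(n)\le b-9\sqrt b$. Then $g(n)\sim b$ and $\log n=\sigma+(2+o(1))\beta^2b$. Under $Q_s$, for a standard Brownian motion $B$,

$$\log\Lambda^{(s)}_t=s^2g(t)+sB(2g(t)),\qquad\log\frac{dQ}{dQ_s}\bigg|_{\mathcal F_n}=-\beta^2g(n)+\beta B(2g(n)).$$

By Kolmogorov's inequality, the event $F=\{\max_{x\le4b}|B(x)|\le4\sqrt b\}$ has probability at least $3/4$. Apply Theorem 3 to $Q_s$ with

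$$a_k=\exp\big\{s^2(g(n)-g(k-1))+8\sqrt b\big\}.$$

For large $b$ we have $\mathcal B\subset F^c$. Also $A/\gamma\to0$, because $\sum_ke^{-g(k)/2}<\infty$. Therefore $Q_s(\{N>n\}\cap F)\ge1/2-o(1)$, uniformly over $\tau\in\mathcal C_\gamma$. Changing measure on this event gives

$$\log D_{\rm P}(\gamma)\ge\log n-\beta^2g(n)-4\beta\sqrt b-O(1)=\sigma+(1+o(1))\beta^2b.\qquad∎$$
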